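\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}

\begin{document}

\title[Blow-up for the two-component Camassa--Holm system]
{A necessary and sufficient condition for blow-up in\\ the two-component Camassa--Holm system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which strong solutions of the integrable two-component Camassa--Holm shallow water system break in finite time, on the line and on the circle.
If the density has a nonzero limit at infinity, or is periodic and not identically zero, the solution is global exactly when the initial density has no zeros.
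If the density decays, the solution is global exactly when the set where the initial density is nonzero is an interval, with nonpositive momentum to its left and nonnegative momentum to its right.
This extends McKean's theorem for the Camassa--Holm equation to the system.

\medskip\noindent
2020 Mathematics Subject Classification: 35B44, 35Q35, 37K10

\noindent
\textit{Keywords}: two-component Camassa--Holm system, wave breaking, global existence, $L^1$ conservation, Lax pair.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation \cite{CH}
\begin{equation}\label{CHeqn}
m_t+um_x+2u_xm=0,\qquad m=u-u_{xx}
\end{equation}
is an integrable model of shallow water waves.
Some of its smooth solutions exist for all time.
Others break, in the sense that $u$ stays bounded while $u_x$ becomes unbounded in finite time \cite{CE}.
A theorem of McKean \cite{McK1,McK2} separates the two cases:
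a decaying solution breaks if and only if its initial momentum is positive somewhere to the left of a point where it is negative.
A second proof appears in Ref.~\cite{JNZ}.
Criteria of this kind have very recently been taken up again for the CH equation \cite{Complete}, for the CH equation with linear dispersion \cite{LLY1}, and for the Novikov equation \cite{LLY2}.

The best known coupled extension of \eqref{CHeqn} is the two-component CH (2CH) system
\begin{equation}\label{2CH}
m_t+um_x+2u_xm+\rho\rho_x=0,\qquad
\rho_t+(u\rho)_x=0,\qquad
m=u-u_{xx}+\kappa .
\end{equation}
It was found as an integrable system in Refs.~\cite{OR,CLZ}, and Constantin and Ivanov \cite{CI} derived it from shallow water theory.
There the density $\rho$ is related to the depth of the water and tends to $1$ at infinity.
The constant $\kappa\in\R$ accounts for an underlying shear flow \cite{Iva}.
We will call a zero of the initial density $\rho_0$ a \emph{dry point}.

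The Cauchy problem for \eqref{2CH} is locally well-posed \cite{ELY,GL1,GL2,HY}.
Solutions are global when $\rho_0$ is bounded away from zero \cite{GY,GL1}, and singularities can only develop from dry points \cite{GHR}.
In the other direction, the blow-up theorems known to us require, besides a dry point, a negative enough initial slope or some symmetry or sign structure in the initial velocity \cite{CI,GY,GL1,ZL,HY,Gru}.
The weakest slope condition that we know is Hoang's \cite{Hoa}, which adapts an argument of Brandolese \cite{Bra}:
the solution breaks if $u_0'<-|u_0+\kappa|$ at a dry point.
These results leave open whether a dry point can survive when the velocity near it is small or expansive.
To our knowledge, no counterpart of McKean's theorem has been available for the 2CH system.

We prove such a theorem here, for every $\kappa$, on the circle and on the line with any constant background density.
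In the shallow water setting the answer does not involve the velocity at all.
\emph{One dry point always causes wave breaking}, within a time bounded in terms of the energy and $\kappa$.
For a decaying density, the answer combines McKean's sign condition with connectedness of the set $\{\rho_0\neq0\}$.

Our starting point is the mechanism used by Anco, He and Qiao \cite{AHQ} for $U(1)$-invariant peakon equations, following Chen, Liu, Qu and Zhang \cite{CLQZ}.
In that work the modulus of the momentum is carried by the flow as a density, so its $L^1$ norm is conserved without any sign hypothesis.
The conservation law is then fed into a second-order differential inequality for the Jacobian of the flow.
For \eqref{2CH} the transported density is $|\rho|$, and a complex-valued square root of the Jacobian obeys a linear second-order equation along each characteristic.
Its phase turns at the rate $\rho/2$.
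If the mass cannot spread out, $L^1$ conservation therefore makes this equation oscillate along some characteristic.
Wave breaking, however, requires oscillation along a \emph{dry} characteristic.
The first new step is to pass the oscillation from one characteristic to the other by means of the Lax pair.

When the mass can spread, a second step is needed.
For a global solution and a large spectral parameter, we show that the solution of the Lax pair which decays in space can be recovered from the time equation along a dry characteristic.
Analytic continuation in the parameter then restricts the initial data on a whole half-line.
A link of this type between the two halves of a Lax pair is familiar from the global relation for initial-boundary value problems \cite{Fok}.

Section~\ref{sec:main} states the results.
Section~\ref{sec:L1} derives the $L^1$ conservation law and the equation for the Jacobian, and Section~\ref{sec:criterion} deduces a blow-up criterion.
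The lifespan bound is proved in Section~\ref{sec:blowup}, and the characterization of global solutions in Section~\ref{sec:global}.
Section~\ref{sec:conclude} lists some remaining questions.
The Appendix recalls a continuation argument from transport theory.

\section{Main Results}\label{sec:main}

Fix $s>\frac32$ and $\kappa\in\R$. We consider real initial data of two kinds.
\begin{itemize}
\item On the \emph{line}: $u_0\in H^s(\R)$ and $\rho_0-\rho_\infty\in H^{s-1}(\R)$, for a constant $\rho_\infty\in\R$.
\item On the \emph{circle}: $u_0\in H^s(\R/\mathbb Z)$ and $\rho_0\in H^{s-1}(\R/\mathbb Z)$.
These are viewed as periodic functions on $\R$.
Norms and the energy are taken over one period, with $\rho_\infty=0$.
\end{itemize}
Inequalities for $m_0=u_0-u_0''+\kappa$ are meant in the sense of distributions.

The following facts are standard; see Refs.~\cite{ELY,GL1,GL2,HY} and the Appendix.

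\begin{prop}[Well-posedness]\label{prop:lwp}
The system \eqref{2CH} has a unique maximal solution
\[
(u,\rho-\rho_\infty)\in C([0,T^*);H^s\times H^{s-1})\cap C^1([0,T^*);H^{s-1}\times H^{s-2})
\]
with the given data. The energy
$E=\int\big(u^2+u_x^2+(\rho-\rho_\infty)^2\big)\d x$
is conserved.
If $T^*<\infty$, then $\|u_x\|_{L^\infty}+\|\rho\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{prop}

A finite value of $T^*$ always means wave breaking (Lemma~\ref{lem:criterion}).
Our first theorem comes from $L^1$ conservation and has no hypothesis on the slope.

\begin{theo}[Blow-up]\label{thm:blowup}
Suppose that $\rho_0$ has a zero.
\begin{enumerate}
\item[(i)] On the line with $\rho_\infty\neq0$, the time $T^*$ is bounded by a constant depending only on $E$, $\kappa$ and $\rho_\infty$.
\item[(ii)] On the circle with $\rho_0\not\equiv0$, the time $T^*$ is bounded by a constant depending only on $E$, $\kappa$ and $\|\rho_0\|_{L^1}$.
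\end{enumerate}
\end{theo}

The second theorem covers all initial data.

\begin{theo}[Global existence]\label{thm:global}
On the line and on the circle, $T^*=\infty$ if and only if every zero $x_0$ of $\rho_0$ has at least one of the properties
\begin{align}
&\rho_0=0\ \text{ and }\ m_0\geq0\quad\text{on }(x_0,\infty),\tag{R}\label{R}\\
&\rho_0=0\ \text{ and }\ m_0\leq0\quad\text{on }(-\infty,x_0).\tag{L}\label{L}
\end{align}
\end{theo}

\begin{coro}\label{cor:cases}
The solution is global precisely in the following cases.
\begin{enumerate}
\item[(i)] On the line with $\rho_\infty\neq0$: when $\rho_0$ has no zeros.
\item[(ii)] On the circle: when $\rho_0$ has no zeros, or when $\rho_0\equiv0$ and $m_0$ does not change sign.
\item[(iii)] On the line with $\rho_\infty=0$: when there are $-\infty\leq a\leq b\leq\infty$ such that
\[
\{\rho_0\neq0\}=(a,b),\qquad m_0\leq0\ \text{ on }(-\infty,a),\qquad m_0\geq0\ \text{ on }(b,\infty).
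\]
\end{enumerate}
\end{coro}

For example, take $\kappa=\rho_\infty=0$ and $u_0=0$ on the line.
A single bump of density gives a global solution.
Two disjoint bumps always lead to breaking, however small and far apart they are.

When $\rho_0\equiv0$, Theorem~\ref{thm:global} reduces to the criterion for the scalar CH equation (see \cite{McK1,McK2,JNZ,Complete,LLY1}).
We do not claim that case as new, and our proof does not rely on it.

\section{$L^1$ conservation law}\label{sec:L1}

In Sections~\ref{sec:L1}--\ref{sec:global} we replace $(u,\rho)$ by $\big(u(t,x-\kappa t)+\kappa,\ \rho(t,x-\kappa t)\big)$.
This leaves $m_0$, $\rho_0$ and $T^*$ unchanged.
Now $m=u-u_{xx}$, on the line $u$ tends to $\kappa$ at infinity, and the system reads
\begin{equation}\label{nonlocal}
u_t+uu_x+P_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad
P=\tfrac12e^{-|x|}*\big(u^2+\tfrac12u_x^2+\tfrac12\rho^2\big).
\end{equation}
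By Sobolev embedding, $u$ is $C^1$ and $\rho,P,P_x,P_{xx}$ are continuous in $(t,x)$.
Energy conservation provides a constant $K\geq1$, depending only on $E,\kappa,\rho_\infty$, such that on $[0,T^*)\times\R$
\begin{equation}\label{K}
|u|\leq K,\qquad |u^2-P|\leq K,\qquad
\int_\R e^{-|x-y|}\big(u^2+u_x^2+\rho^2\big)(t,y)\,\d y\leq K.
\end{equation}
We write $v^\pm=u\pm u_x$.
The reflection
\begin{equation}\label{reflection}
(u,\rho)(t,x)\mapsto(-u,\rho)(t,-x)
\end{equation}
preserves \eqref{nonlocal}, sends $v^\pm$ to $-v^\mp$, and exchanges \eqref{R} with \eqref{L}.

The characteristics are defined by
\[
h_t(t,\xi)=u(t,h(t,\xi)),\qquad h(0,\xi)=\xi .
\]
For $t<T^*$, the map $h(t,\cdot)$ is an increasing $C^1$ diffeomorphism of $\R$, with
$h_\xi=\exp\int_0^tu_x(\tau,h(\tau,\xi))\,\d\tau$.
A dot will denote the time derivative along a characteristic.

\begin{lemm}\label{lem:L1}
We have $\rho(t,h(t,\xi))\,h_\xi(t,\xi)=\rho_0(\xi)$. Consequently
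\begin{equation}\label{L1}
\int_{h(t,I)}|\rho(t,x)|\,\d x=\int_I|\rho_0(\xi)|\,\d\xi
\end{equation}
for every interval $I$. Along every characteristic,
\begin{equation}\label{odes}
\dot u=-P_x,\qquad
\dot u_x=-\tfrac12u_x^2+\tfrac12\rho^2+u^2-P,\qquad
\dot\rho=-u_x\rho ,
\end{equation}
where $\dot u_x$ means the derivative of $u_x$.
\end{lemm}

\begin{proof}
Test the continuity equation with $\Phi(t,h^{-1}(t,x))$, where $\Phi\in C_c^1((0,T^*)\times\R)$, and change variables.
The result is $\iint\rho(t,h)h_\xi\,\Phi_t\,\d\xi\,\d t=0$, so $\rho(t,h)h_\xi$ does not depend on $t$.
This gives \eqref{L1} and the equation for $\dot\rho$.
By \eqref{nonlocal}, $u(t,h)=u_0-\int_0^tP_x(\tau,h)\,\d\tau$.
Differentiation in $\xi$ yields
\[
u_x(t,h)h_\xi=u_0'-\int_0^tP_{xx}(\tau,h)h_\xi\,\d\tau .
\]
Hence $\dot u_x+u_x^2=-P_{xx}=u^2+\frac12u_x^2+\frac12\rho^2-P$.
\end{proof}

The last two equations in \eqref{odes} combine into one linear equation.
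The substitution below is the analogue of the one used by Lenells \cite{Len} for the two-component Hunter--Saxton system.

\begin{lemm}\label{lem:Y}
The function
\begin{equation}\label{Y}
Y(t,\xi)=\sqrt{h_\xi(t,\xi)}\,\exp\Big(\frac i2\int_0^t\rho(\tau,h(\tau,\xi))\,\d\tau\Big)
\end{equation}
satisfies
\begin{equation}\label{Yeqn}
\ddot Y=\tfrac12(u^2-P)\,Y,\qquad 2\dot Y/Y=u_x+i\rho,\qquad 2\,\Im(\bar Y\dot Y)=\rho_0 .
\end{equation}
\end{lemm}

\begin{proof}
Let $Z=u_x+i\rho$. Then $\dot Y=\frac12ZY$ by definition, and $\dot Z=-\frac12Z^2+u^2-P$ by \eqref{odes}.
This gives the first two identities. The third is $\rho h_\xi=\rho_0$.
\end{proof}

\section{Blow-up criterion}\label{sec:criterion}

The next lemma is essentially known (compare \cite{GL1,GHR}).
We include a proof that treats all of our settings at once.

\begin{lemm}\label{lem:criterion}
If $T^*<\infty$, then there is a dry point $\xi$ such that
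\[
\lim_{t\uparrow T^*}\,(T^*-t)\,u_x(t,h(t,\xi))=-2 .
\]
\end{lemm}

\begin{proof}
The coefficient in the linear equation \eqref{Yeqn} is bounded and continuous on $[0,T^*)\times\R$.
The initial values $Y=1$ and $\dot Y=\frac12(u_0'+i\rho_0)$ are bounded and continuous in $\xi$.
By Gronwall's inequality and dominated convergence, $Y$ and $\dot Y$ extend to bounded continuous functions on $[0,T^*]\times\R$.

On the circle, $Y$ is periodic in $\xi$.
On the line, as $|\xi|\to\infty$, the coefficient tends to $-\frac14\rho_\infty^2$ for each $t<T^*$, and $\dot Y(0,\xi)\to\frac i2\rho_\infty$.
The same argument then shows that $Y\to e^{i\rho_\infty t/2}$ uniformly in $t$.
In both cases, if $Y(T^*,\cdot)$ had no zero, $|Y|$ would be bounded below by a positive constant.
Then $u_x+i\rho=2\dot Y/Y$ would be bounded, contrary to Proposition~\ref{prop:lwp}.

So $Y(T^*,\xi)=0$ for some $\xi$, and the last identity in \eqref{Yeqn} gives $\rho_0(\xi)=0$.
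Since $Y(\cdot,\xi)$ is a nontrivial solution of a linear equation, $\dot Y(T^*,\xi)\neq0$.
The limit now follows from $u_x=2\dot Y/Y$.
\end{proof}

\section{Blow-up phenomenon}\label{sec:blowup}

Equation \eqref{Yeqn} is the case $k=0$ of the family
\begin{equation}\label{Vk}
\ddot\psi=V_k\psi,\qquad V_k=\tfrac14k^2+\tfrac12ku+\tfrac12(u^2-P).
\end{equation}
For $k\neq0$, the Lax pair of the 2CH system \cite{CLZ,CI} links these equations on different characteristics.
We write it in a first-order form that does not contain $u_{xx}$; a Lagrangian form of this kind is due to Eckhardt and Grunert \cite{EG}.
For $\Psi=(\psi,\chi)^{\mathsf T}$, the pair is
\begin{equation}\label{lax}
k\Psi_x=B\Psi,\quad \dot\Psi=A\Psi,\qquad
B=\begin{pmatrix}-\frac12u_x&1\\ \beta&\frac12u_x\end{pmatrix},\quad
A=\begin{pmatrix}0&1\\V_k&0\end{pmatrix},
\end{equation}
where $\beta=\frac14(k^2+2ku-u_x^2-\rho^2)$.

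\begin{lemm}\label{lem:lax}
Let $k\in\mathbb C\setminus\{0\}$.
The pair \eqref{lax} has a unique $C^1$ solution on $[0,T^*)\times\R$ with a prescribed value at a prescribed point.
The fundamental matrix is continuous in $(t,x,k)$, holomorphic in $k$, and real for real $k$.
\end{lemm}

\begin{proof}
We first check the identity
\begin{equation}\label{zc}
\dot B+u_xB=kA_x+AB-BA,\qquad\text{where}\quad
AB-BA=\begin{pmatrix}\beta-V_k&u_x\\-u_xV_k&V_k-\beta\end{pmatrix}.
\end{equation}
The diagonal entries are the equation for $\dot u_x$ in \eqref{odes}, and the upper right entry is trivial.
By \eqref{odes}, the derivative of $u_x^2+\rho^2$ along a characteristic is $-u_x(u_x^2+\rho^2)+2u_x(u^2-P)$.
Hence the lower left entry of each side equals
\[
\tfrac14k^2u_x+\tfrac12kuu_x-\tfrac12kP_x-\tfrac12u_x(u^2-P).
\]

Now solve the $x$-equation at $t=0$, and extend $\Psi$ along characteristics by $\dot\Psi=A\Psi$.
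Since $A$ is $C^1$ in $x$, the result is $C^1$ in $(t,\xi)$.
By \eqref{zc}, the function $\Xi=k\Psi_\xi-h_\xi B\Psi$ satisfies $\dot\Xi=A\Xi$.
It vanishes at $t=0$, and hence for all $t$.
The remaining assertions are standard properties of linear ODEs.
\end{proof}

We can now combine the Lax pair with the conservation law \eqref{L1}.

\begin{prop}\label{prop:lifespan}
Let $I$ be a compact interval containing a dry point $\xi_0$, with $M:=\int_I|\rho_0|\,\d\xi>0$.
Suppose that $h(t,I)$ has length at most $L$ for all $t<T^*$. Then
\begin{equation}\label{lifespan}
T^*\leq\frac{4L}{M}\Big(23+2\big(2L+Ke^L\big)e^{80KL/M}\Big).
\end{equation}
\end{prop}

\begin{proof}
Fix $T<T^*$.
For real $k$, write a nontrivial real solution of \eqref{Vk} as $(\psi,\dot\psi)=r(\sin\theta,\cos\theta)$ with $r>0$.
The angle obeys
\begin{equation}\label{prufer}
\dot\theta=\cos^2\theta-V_k\sin^2\theta .
\end{equation}
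Solutions of \eqref{prufer} cross multiples of $\pi$ only upward.
The right side is $\pi$-periodic in $\theta$, so the increments of two solutions over the same time interval differ by at most $\pi$.
Let $\Theta_k(\xi)$ be the value at time $T$ of the solution with $\theta(0)=0$ on the characteristic from $\xi$.

\emph{Step 1: the dry characteristic does not oscillate.}
The solution $Y(\cdot,\xi_0)$ is real and positive, so its angle stays in $(0,\pi)$.
By comparison,
\begin{equation}\label{s1}
\Theta_0(\xi_0)\leq\pi .
\end{equation}

\emph{Step 2: another characteristic does.}
Lemma~\ref{lem:L1} and the Cauchy--Schwarz inequality give
\[
\int_I|\rho_0(\xi)|\int_0^T|\rho(t,h(t,\xi))|\,\d t\,\d\xi
=\int_0^T\!\!\int_{h(t,I)}\rho^2\,\d x\,\d t\geq\frac{M^2T}{L}.
\]
So some $\eta\in I$ with $\rho_0(\eta)\neq0$ has $\int_0^T|\rho(t,h(t,\eta))|\,\d t\geq MT/L$.
On that characteristic $\rho$ keeps its sign.
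By \eqref{Y}, the real solution $\mathrm{sgn}(\rho_0(\eta))\,\Im Y(\cdot,\eta)$ starts with angle $0$ and has at least $MT/(2\pi L)-1$ zeros in $(0,T]$.
Therefore
\begin{equation}\label{s2}
\Theta_0(\eta)\geq\frac{MT}{2L}-\pi .
\end{equation}

\emph{Step 3: changing the parameter.}
Set $\tau=40L/M$ and $k=e^{-2K\tau}$.
By \eqref{K}, $|V_k-V_0|\leq Kk$, and the right side of \eqref{prufer} with potential $V_0$ is $2K$-Lipschitz in $\theta$.
On a time interval of length at most $\tau$, solutions for $V_k$ and $V_0$ with the same initial value thus differ by at most $ke^{2K\tau}=1$.
For arbitrary initial values, their increments differ by at most $1+\pi<5$.
Cutting $[0,T]$ into at most $T/\tau+1$ such intervals, we find
\begin{equation}\label{s3}
|\Theta_k(\xi)-\Theta_0(\xi)|\leq\frac{MT}{8L}+5\qquad\text{for every }\xi.
\end{equation}

\emph{Step 4: changing the characteristic.}
Take a nonzero real solution of \eqref{lax} for this $k$, and let $\theta(t,x)$ be a continuous choice of its angle.
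The $x$-equation gives $k\theta_x=\cos^2\theta-u_x\sin\theta\cos\theta-\beta\sin^2\theta$.
As $k\leq1$, it follows that
\[
k|\theta_x|\leq2+u^2+u_x^2+\rho^2 .
\]
By \eqref{K}, at any fixed time $\theta$ varies by at most $(2L+Ke^L)/k$ across $h(t,I)$.
Using this at the times $0$ and $T$, we obtain
\begin{equation}\label{s4}
|\Theta_k(\eta)-\Theta_k(\xi_0)|\leq2\big(2L+Ke^L\big)/k+2\pi .
\end{equation}

Together, \eqref{s1}--\eqref{s4} give $MT/(4L)\leq4\pi+10+2(2L+Ke^L)/k$.
Since $T<T^*$ was arbitrary, \eqref{lifespan} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowup}}

Let $\xi_0$ be a dry point.
On the circle, apply Proposition~\ref{prop:lifespan} with $I=[\xi_0,\xi_0+1]$, $L=1$ and $M=\|\rho_0\|_{L^1}$.

On the line with $\rho_\infty\neq0$, choose $I=[\xi_0,\xi_1]$ so that $M=1$.
By \eqref{L1} and energy conservation, the length $\ell$ of $h(t,I)$ satisfies
\[
|\rho_\infty|\,\ell\leq\int_{h(t,I)}\big(|\rho|+|\rho-\rho_\infty|\big)\d x\leq1+\sqrt{E\ell}.
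\]
So Proposition~\ref{prop:lifespan} applies with $L=2/|\rho_\infty|+E/\rho_\infty^2$.
\qed

\section{Global solutions}\label{sec:global}

We first show that the condition in Theorem~\ref{thm:global} is sufficient.
The next two subsections prepare the proof that it is necessary.

\subsection{Sufficiency}\label{sec:suff}

Where $\rho=0$, the momentum keeps its sign, as it does for the CH equation.
Since $m$ is only a distribution, we give the details.

\begin{lemm}\label{lem:sign}
If $\rho_0=0$ and $m_0\geq0$ on an open interval $I$, then $m(t)\geq0$ on $h(t,I)$ for all $t<T^*$.
\end{lemm}

\begin{proof}
Let $D^+$ denote the upper right Dini derivative.
On an open interval, $m\geq0$ means that the continuous function $u_x-\int^xu$ is nonincreasing.
This is equivalent to $D^+u_x\leq u$ at every point.

Put $q=u_x(t,h(t,\xi))$ and $W=(u^2-P)(t,h(t,\xi))$.
On $I$ we have $Y=\sqrt{h_\xi}$, and \eqref{odes} gives, for $\xi,\eta\in I$,
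\[
\frac{\d}{\d t}\Big(Y(\xi)Y(\eta)\big(q(\eta)-q(\xi)\big)\Big)=Y(\xi)Y(\eta)\big(W(\eta)-W(\xi)\big).
\]
Integrate in time, divide by $\eta-\xi$, and take the upper limit as $\eta\downarrow\xi$.
The function $W$ is $C^1$ in $\xi$, with $h_\xi W_\xi=h_\xi^2(2uu_x-P_x)=\frac{\d}{\d t}(h_\xi^2u)$.
We arrive at
\[
h_\xi^2\,(D^+u_x-u)(t,h(t,\xi))=(D^+u_0'-u_0)(\xi)\leq0 .\qedhere
\]
\end{proof}

Let $\xi$ be a dry point with property \eqref{R}.
By Lemma~\ref{lem:sign}, $(e^{-x}v^+)_x=-e^{-x}m\leq0$ for $x>h(t,\xi)$.
Also $e^{-x}v^+\to0$ as $x\to\infty$.
Hence $v^+\geq0$, and so $u_x\geq-K$, along the characteristic from $\xi$.
By \eqref{reflection}, the same lower bound for $u_x$ holds under \eqref{L}.
If every dry point satisfies \eqref{R} or \eqref{L}, Lemma~\ref{lem:criterion} therefore shows that $T^*=\infty$.

\subsection{An alternative on dry characteristics}

The differential inequalities in the next proof are those of Brandolese \cite{Bra} and Hoang \cite{Hoa}.

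\begin{lemm}\label{lem:alt}
Suppose that $T^*=\infty$.
Along the characteristic from a dry point, at least one of the following holds:
\begin{align}
&v^+\geq0\ \text{ for all }t\geq0,\quad\text{and}\quad\liminf_{t\to\infty}u\geq0;\label{altR}\\
&v^-\leq0\ \text{ for all }t\geq0,\quad\text{and}\quad\limsup_{t\to\infty}u\leq0.\label{altL}
\end{align}
\end{lemm}

\begin{proof}
Since $u^2+\frac12u_x^2\geq\frac12u^2-uu_x$, we have
\[
P+P_x=\int_x^\infty e^{x-y}\big(u^2+\tfrac12u_x^2+\tfrac12\rho^2\big)\d y
\geq-\frac12\int_x^\infty\partial_y\big(e^{x-y}u^2\big)\d y=\tfrac12u^2 .
\]
Likewise $P-P_x\geq\frac12u^2$.
On a dry characteristic, \eqref{odes} gives $\pm\dot v^\pm=u^2-\frac12u_x^2-(P\pm P_x)$, so
\begin{equation}\label{vpm}
\dot v^+\leq\tfrac12v^+v^-,\qquad \dot v^-\geq-\tfrac12v^+v^- .
\end{equation}
Each of the inequalities $v^+<0$ and $v^->0$ thus persists once it holds.
If both held, then $p=-v^+v^->0$ would satisfy $\dot p\geq\frac12p\,(v^--v^+)\geq p^{3/2}$, which is impossible for a global solution.

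Consequently, if $v^->0$ at some time, then $v^+\geq0$ at all times and $u>0$ at all large times, which gives \eqref{altR}.
Similarly, if $v^+<0$ at some time, we get \eqref{altL}.
In the remaining case $v^-\leq0\leq v^+$ for all $t$.
By \eqref{vpm}, $v^+$ then decreases and $v^-$ increases, so $u$ has a limit.
The sign of this limit gives \eqref{altR} or \eqref{altL}.
\end{proof}

\subsection{The decaying solution of the Lax pair}

For a solution of \eqref{lax}, set
\[
\omega=(k+u)\psi+2\chi,\qquad \varphi=v^+\psi-\omega=(u_x-k)\psi-2\chi .
\]
Either of the pairs $(\psi,\omega)$ and $(\psi,\varphi)$ determines $\Psi$.
The $x$-equation becomes
\begin{equation}\label{xlin}
\psi_x=-\frac12\psi-\frac1{2k}\varphi,\qquad
\omega_x=\frac12\omega-\frac1{2k}\big(v^+\varphi+\rho^2\psi\big).
\end{equation}
Where $\psi\neq0$, this is equivalent to the following equations for $\psi$ and $g=\omega/\psi$:
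\begin{equation}\label{xric}
\frac{\psi_x}{\psi}=-\frac12-\frac{v^+-g}{2k},\qquad
g_x=g-\frac1{2k}\big((v^+-g)^2+\rho^2\big).
\end{equation}
Up to normalization, the function $G$ below is the Weyl function of a half-line.
Part (iii) is its usual Herglotz property (see \cite{EK} for spectral problems of this type).

\begin{lemm}\label{lem:weyl}
There is a function $G(t,x;k)$, holomorphic in $|k|>6K$, with the following properties.
\begin{enumerate}
\item[(i)] $|G|\leq3K/|k|$, and $G$ is real for real $k$.
\item[(ii)] For each such $k$, the pair \eqref{lax} has a solution with $\psi$ nowhere zero and $\omega/\psi=G$.
\item[(iii)] For each $(t,x)$, $G$ extends holomorphically to $\{|k|>6K\}\cup\{\Im k>0\}$, with $\Im G\leq0$ when $\Im k>0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Fix $t$, and let $R\in\R\cup\{\infty\}$. Consider the equation
\begin{equation}\label{fixed}
g(x)=\frac1{2k}\int_x^Re^{x-y}\big((v^+-g)^2+\rho^2\big)\d y,\qquad x\leq R,
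\end{equation}
for continuous functions with $\sup|g|\leq1$.
By \eqref{K}, the right side is bounded by $3K/|k|$, and its Lipschitz constant in $g$ is at most $3K/|k|$.
So for $|k|>6K$ there is a unique solution $G_R$, which is holomorphic in $k$ and real for real $k$.
Put $G=G_\infty$.
Each $G_R$ solves the second equation in \eqref{xric}, so these functions are Lipschitz in $x$ uniformly in $R$.
By the Arzel\`a--Ascoli theorem and uniqueness in \eqref{fixed}, $G_R\to G$ pointwise as $R\to\infty$.

(ii) For fixed $t$, define $\psi\neq0$ by the first equation in \eqref{xric} with $g=G$, and set $\omega=G\psi$.
This solves \eqref{xlin}.
It tends to zero as $x\to\infty$, because \eqref{K} gives
\[
\int_x^{x+1}|v^+-G|\,\d y\leq\sqrt{2eK}+1\leq\tfrac23|k| .
\]
Since $B$ is traceless, Wronskians are constant.
Hence every solution of the $x$-equation that tends to zero as $x\to\infty$ is a multiple of this one.

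Let $\Psi$ be the solution of \eqref{lax} that equals this decaying solution at $t=0$.
As $V_k$ is bounded, $|\Psi(t,h(t,\xi))|\leq e^{Ct}|\Psi(0,\xi)|$ with $C$ independent of $\xi$.
So $\Psi(t,\cdot)$ is a nonzero decaying solution for every $t$, which proves (ii).

(iii) Let $\Im k>0$ and $R<\infty$, and solve \eqref{xlin} with $\psi(R)=1$, $\omega(R)=0$.
Using $v^+\psi=\varphi+\omega$, we compute
\[
\big(\Im(\omega\bar\psi)\big)_x=\frac{\Im k}{2|k|^2}\big(|\varphi|^2+\rho^2|\psi|^2\big).
\]
Thus $\Im(\omega\bar\psi)\leq0$ for $x\leq R$.
If $\psi(x)=0$ at some $x<R$, the same identity forces $\varphi=0$ on $[x,R]$, and so $\Psi(x)=0$, which is impossible.
Hence $\omega/\psi$ is holomorphic in $\Im k>0$, with values in the closed lower half-plane.
For $|k|>6K$ it equals $G_R$, by uniqueness for \eqref{xric}.
Holomorphic functions with values in a half-plane form a normal family.
By Vitali's theorem, these functions therefore converge on all of $\{\Im k>0\}$ as $R\to\infty$.
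Their limit is the required extension.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

Sufficiency was shown in Section~\ref{sec:suff}.
Suppose now that $T^*=\infty$.
Let $x_0$ be a dry point, and put $\gamma(t)=h(t,x_0)$.
By Lemma~\ref{lem:alt} and the reflection \eqref{reflection}, it is enough to prove that \eqref{altR} implies \eqref{R}.
So assume \eqref{altR}.

Along $\gamma$ we have $\dot u_x\leq K-\frac12u_x^2$.
Hence there is a constant $K_1>0$ such that
\begin{equation}\label{K1}
u_x\leq K_1,\qquad 0\leq v^+\leq K+K_1\qquad\text{along }\gamma .
\end{equation}

\emph{Step 1: two invariant regions.}
Since $\rho=0$ on $\gamma$, the time equation in \eqref{lax} reads there
\begin{equation}\label{tlin}
\dot\psi=\tfrac12(u_x-k)\psi-\tfrac12\varphi,\qquad
\dot\varphi=-kv^+\psi+\tfrac12(k-u_x)\varphi .
\end{equation}
For real $k>0$, both off-diagonal coefficients are nonpositive, so the system is cooperative in reversed time.
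Thus, for $k>0$,
\begin{equation}\label{cone}
\text{if $\psi>0$ and $\varphi\geq0$ at some time on $\gamma$, the same holds at all earlier times.}
\end{equation}

For complex $k$, put $\zeta=\psi+\varphi/k$.
Then $\dot\psi=\frac12(u_x\psi-k\zeta)$ and $\dot\zeta=-(u+\frac12k)\psi-\frac12u_x\zeta$, so
\begin{equation}\label{flux}
\frac{\d}{\d t}\Re(\zeta\bar\psi)=-\big(u+\tfrac12\Re k\big)|\psi|^2-\tfrac12(\Re k)\,|\zeta|^2 .
\end{equation}
Fix $\varepsilon>0$, and let $\Pi=\{\Re k>\varepsilon\}$.
By \eqref{altR}, there is a time $t_1$ such that $u\geq-\varepsilon/2$ on $\gamma$ for $t\geq t_1$.
The right side of \eqref{flux} is then nonpositive for $t\geq t_1$ and $k\in\Pi$.

\emph{Step 2: analytic continuation.}
For $T>t_1$, solve \eqref{tlin} with $\psi(T)=1$, $\varphi(T)=0$, and let $f_T(t;k)=\varphi/\psi$.
For $k\in\Pi$, \eqref{flux} gives $\Re(\zeta\bar\psi)\geq1$ at time $t_1$.
So $f_T(t_1;\cdot)$ is holomorphic in $\Pi$, and
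\begin{equation}\label{halfplane}
\Re\big(1+f_T(t_1;k)/k\big)>0 .
\end{equation}
For real $k>0$, \eqref{cone} shows that $f_T$ is finite and nonnegative on $[0,T]$.

Now let $k$ be real and larger than $k_1=\max(6K,K_1+2,\varepsilon)$.
Put $f(t;k)=(v^+-G)(t,\gamma(t);k)$.
By Lemma~\ref{lem:weyl}(i) and \eqref{K1}, $-1\leq f\leq K+K_1+1$.
By Lemma~\ref{lem:weyl}(ii) and \eqref{tlin}, both $f$ and $f_T$ solve
\[
\dot f=-kv^++(k-u_x)f+\tfrac12f^2 .
\]
Their difference therefore satisfies
\[
\frac{\d}{\d t}(f-f_T)=\Big(k-u_x+\tfrac12(f+f_T)\Big)(f-f_T),
\]
and the coefficient here is at least $1$.
Hence $|f-f_T|(t_1;k)\leq(K+K_1+1)e^{t_1-T}$, which tends to zero as $T\to\infty$.

By \eqref{halfplane} and Vitali's theorem, $f_T(t_1;\cdot)$ converges throughout $\Pi$ to a holomorphic function $F$.
We have $F(k)\geq0$ for real $k>\varepsilon$, and $F(k)=f(t_1;k)$ for real $k>k_1$.

For $k\in\Pi$, let $\Psi$ be the solution of \eqref{lax} with $\psi=1$ and $\varphi=F(k)$ at the point $(t_1,\gamma(t_1))$.
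From here on we evaluate it at $t=0$, and write $\psi(x;k)$, $\omega(x;k)$ and $g=\omega/\psi$.
The functions $\psi$ and $\omega$ are continuous in $(x,k)$, holomorphic in $k$, and real for real $k$.
They have three further properties.
\begin{enumerate}
\item[(a)] For real $k>\varepsilon$, we have $\psi(x_0;k)>0$ and $g(x_0;k)\leq v^+(0,x_0)$.
This follows from \eqref{cone}.
\item[(b)] For real $k>k_1$, $\psi(\cdot\,;k)$ has no zeros and $g=G(0,\cdot\,;k)$.
Indeed, $\Psi$ is then a nonzero multiple of the solution in Lemma~\ref{lem:weyl}(ii), since the two are proportional at $(t_1,\gamma(t_1))$.
\item[(c)] For real $k>\varepsilon$, we have $\partial_kg(x;k)\leq0$ whenever $\psi(x;k)\neq0$.
\end{enumerate}
To see (c), fix $x$.
By (b) and the identity theorem, $\omega=G\psi$ on the connected set $\Pi\cap(\{|k|>6K\}\cup\{\Im k>0\})$.
By Lemma~\ref{lem:weyl}(iii), $\Im g(x;k+i\delta)\leq0$ for small $\delta>0$.
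Since $g$ is real on the real axis, dividing by $\delta$ and letting $\delta\downarrow0$ gives (c).

\emph{Step 3: positivity on the half-line.}
Fix $R>x_0$.
Let $k_*$ be the infimum of all $k'>\varepsilon$ such that $\psi>0$ on $[x_0,R]\times[k',\infty)$.
By (a) and (b), $k_*\leq k_1$.
For $x\in[x_0,R]$, the function $g(x;\cdot)$ is nonincreasing on $(k_*,\infty)$ by (c).
It tends to zero at infinity, by (b) and Lemma~\ref{lem:weyl}(i).
So $g\geq0$ for $k>k_*$, and the first equation in \eqref{xric} gives
\[
\psi(x;k)\geq\psi(x_0;k)\exp\Big(-\frac12\int_{x_0}^x\Big(1+\frac{v^+(0,y)}{k}\Big)\d y\Big),\qquad x\in[x_0,R].
\]
Suppose that $k_*>\varepsilon$.
Letting $k\downarrow k_*$ and using (a), we find $\psi(\cdot\,;k_*)>0$ on $[x_0,R]$.
By continuity this remains true for slightly smaller $k$, which contradicts the definition of $k_*$.
Hence $k_*=\varepsilon$.

Both $R$ and $\varepsilon$ were arbitrary.
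So for every $k>0$ there is a $C^1$ function $g_k\geq0$ on $[x_0,\infty)$ such that
\begin{equation}\label{gk}
g_k-g_k'=\frac{w_k^2+\rho_0^2}{2k},\qquad g_k(x_0)\leq v^+(0,x_0),\qquad\text{where } w_k=v^+(0,\cdot)-g_k .
\end{equation}

\emph{Step 4: the limit $k\downarrow0$.}
Multiply the equation in \eqref{gk} by $e^{x_0-x}$ and integrate.
Since $g_k\geq0$,
\[
\int_{x_0}^\infty e^{x_0-x}\big(w_k^2+\rho_0^2\big)\d x\leq2k\,v^+(0,x_0).
\]
Letting $k\downarrow0$, we conclude that $\rho_0=0$ on $(x_0,\infty)$, and that $w_k\to0$ in $L^2_{\rm loc}$ there.
Finally, $m=v^+-v^+_x$, so in the sense of distributions on $(x_0,\infty)$,
\[
m_0=(w_k-w_k')+(g_k-g_k')\geq w_k-w_k' .
\]
The right side tends to zero, and therefore $m_0\geq0$ on $(x_0,\infty)$.
This is \eqref{R}.
\qed

\subsection{Proof of Corollary~\ref{cor:cases}}

If $\rho_\infty\neq0$, no point satisfies \eqref{R} or \eqref{L}, which gives (i).
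For periodic data, \eqref{R} means that $\rho_0\equiv0$ and $m_0\geq0$, while \eqref{L} means that $\rho_0\equiv0$ and $m_0\leq0$.
This gives (ii).

In case (iii), the stated condition clearly implies that every dry point satisfies \eqref{R} or \eqref{L}.
For the converse, note that the points satisfying \eqref{L} form a set $\{x\in\R:x\leq a'\}$, and those satisfying \eqref{R} form a set $\{x\in\R:x\geq b\}$, with $a',b\in[-\infty,\infty]$.
If $a'<b$, then Theorem~\ref{thm:global} shows that $\{\rho_0\neq0\}=(a',b)$ for a global solution, and we take $a=a'$.
If $a'\geq b$, then $\rho_0\equiv0$, and we take $a=b$.
\qed

\section{Concluding remarks and open problems}\label{sec:conclude}

Theorem~\ref{thm:global} shows that wave breaking for the 2CH system is decided by the zero set of the density and by the sign of the momentum on that set.
The size of the data and the initial slope affect only the time of breaking.

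Several questions remain.
The bound \eqref{lifespan} is exponential, and we do not expect it to be optimal.
For a decaying density, our argument gives no bound on the breaking time.
Both proofs of blow-up use the Lax pair, so they do not cover the non-integrable generalizations of \eqref{2CH} studied in Ref.~\cite{CL}.
The system with the opposite sign of $\rho\rho_x$ is also not covered, since its energy is indefinite and the proof of Lemma~\ref{lem:weyl}(iii) fails.

\appendix
\section{Continuation of strong solutions}

We return to the variables of \eqref{2CH}. Put $\varrho=\rho-\rho_\infty$ and
\[
N=u^2+\tfrac12u_x^2+\tfrac12\varrho^2+\rho_\infty\varrho+2\kappa u .
\]
The system then takes the transport form
\[
u_t+uu_x=-\partial_x(1-\partial_x^2)^{-1}N,\qquad
\varrho_t+u\varrho_x=-(\varrho+\rho_\infty)u_x .
\]
The constants $\kappa$ and $\rho_\infty$ enter only through linear terms that are bounded on $H^s\times H^{s-1}$.
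The iteration scheme of Ref.~\cite{GL2} therefore applies for all their values, on the line and on the circle.
It gives an existence time that is bounded below in terms of the norm of the data.

For the last assertion of Proposition~\ref{prop:lwp}, recall the following estimate for $f_t+uf_x=S$, valid for $\sigma>0$ (see the Appendix of Ref.~\cite{AHQ}, and Ref.~\cite{BCD} for the underlying commutator bounds):
\[
\|f(t)\|_{H^\sigma}\leq\|f(0)\|_{H^\sigma}
+C\int_0^t\Big(\|S\|_{H^\sigma}+\|u_x\|_{L^\infty}\|f\|_{H^\sigma}+\|f\|_{L^\infty}\|u_x\|_{H^\sigma}\Big)\d\tau .
\]
Here $H^\sigma$ carries its Littlewood--Paley norm.
Suppose that $T^*<\infty$, and that $u_x$ and $\rho$ are bounded on $[0,T^*)\times\R$.
Apply the estimate with $\sigma=s-1$ to $f=\varrho$ and to $f=u_x$.
In the second case $S=-u_x^2+N-(1-\partial_x^2)^{-1}N$.
The energy controls $\|u\|_{L^2}$ and $\|u\|_{L^\infty}$.
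By the Moser product inequality, both source terms are thus bounded in $H^{s-1}$ by
$C(1+\|u_x\|_{H^{s-1}}+\|\varrho\|_{H^{s-1}})$.
Gronwall's inequality now bounds the solution in $H^s\times H^{s-1}$ on $[0,T^*)$.
It can then be continued past $T^*$, which is a contradiction.

\end{document}
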